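\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{A complete classification of singular solutions to the heat equation
with absorption and a Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
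\maketitle

\begin{abstract}
We find all nonnegative solutions to $u_t-\Delta u-\frac{\kappa}{|x|^2}u+|x|^\alpha u^p=0$
in $(\R^N\setminus\{0\})\times(0,\infty)$ with zero initial values, for all $N\ge2$, $p>1$ and
$\kappa,\alpha\in\R$. No condition is imposed near the axis $x=0$. Every solution is radial.
If $\kappa>(\frac{N-2}2)^2$, there is exactly one nontrivial solution up to a shift in time.
If $\kappa\le(\frac{N-2}2)^2$, nontrivial solutions exist if and only if
$2+\alpha>(p-1)\big(\frac{N-2}2+\sqrt{(\frac{N-2}2)^2-\kappa}\,\big)$. They are then in one-to-one
correspondence with an explicit class of Borel measures on the time axis, defined by a Bessel capacity.
This includes the supercritical range, in which single points are removable and the axis is not.
The source and very singular solutions of Liskevich, Shishkov and Sobol correspond to the measures
concentrated at $t=0$.
\end{abstract}

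\section{Introduction and main results}

The subject of this paper is the set of nonnegative classical solutions to
\begin{equation}\label{eq}
u_t-\Delta u-\frac{\kappa}{r^2}u+r^\alpha u^p=0\quad\text{in }X\times(0,\infty),\qquad X:=\R^N\setminus\{0\},
\end{equation}
such that
\begin{equation}\label{null}
u(x,t)\to0\ \text{ as }t\to0,\ \text{ locally uniformly in }X .
\end{equation}
Throughout, $r=|x|$, $N\ge2$, $p>1$, and $\kappa,\alpha$ are arbitrary real numbers. We put
\[
\kappa_*=\Big(\frac{N-2}2\Big)^2,\qquad \gamma=\frac{2+\alpha}{p-1},\qquad p'=\frac p{p-1}.
\]
Nothing is assumed about $u$ at infinity or near the time axis $\{x=0\}$, so the singular set may be any
part of that axis.

The case in which the only singular point is $(0,0)$ has a long history. For $\kappa=\alpha=0$,
Brezis and Friedman \cite{BF} showed that source solutions, whose initial datum is a Dirac mass, exist
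exactly when $p<1+\frac2N$. In this range Brezis, Peletier and Terman \cite{BPT} found the very singular
solution, Kamin and Peletier \cite{KP} obtained it as the limit of source solutions, and Oswald \cite{Os}
proved that there are no other positive ones. Shishkov and V\'eron \cite{SV} treated $\kappa=0$, $\alpha>-2$.
The closest work to ours is that of Liskevich, Shishkov and Sobol \cite{LSS}. For $\kappa\le\kappa_*$ let
\[
\lambda=-\frac{N-2}2+\sqrt{\kappa_*-\kappa},\qquad p^{**}=1+\frac{2+\alpha}{N+\lambda}.
\]
In \cite{LSS} it is assumed that $N\ge3$, $\kappa<\kappa_*$, $\alpha>-2$, and that $r^{-\lambda}u$ solves the
transformed equation weakly across $x=0$ for $t>0$. This forces $r^{-\lambda}u$ to be locally bounded for $t>0$
\cite[Lemma~1.6]{LSS}. The result is that nontrivial solutions exist if and only if $p<p^{**}$, and that the
nonnegative ones form a family $u_\varkappa$, $0<\varkappa\le\infty$.

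For singularities that persist in time, the results we know of concern $\kappa=\alpha=0$. Baras and Pierre
\cite{BP} characterized the removable sets, Gordon and Muratov \cite{GM} studied a constant point source, and
moving singularities were considered in \cite{TY,TYa}. For $\kappa>\kappa_*$ the linear equation exhibits
instantaneous blow-up \cite{BG}. The stationary version of \eqref{eq} is well understood; see \cite{GuV,CF}.

A description of all positive solutions to an equation with absorption is the aim of trace theory.
For subcritical exponents, initial and lateral traces were developed by Marcus and V\'eron \cite{MV99,MV01}.
For supercritical exponents one needs a finer trace, introduced by Dynkin and Kuznetsov \cite{DK} and, in
analytic form, by Marcus and V\'eron \cite{MV07}. The main difficulty is then to show that every solution is
\emph{$\sigma$-moderate}, that is, an increasing limit of solutions with finite measure data. For $\Delta u=u^p$
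in a smooth domain this was done by Mselati \cite{Ms} for $p=2$, by Dynkin \cite{Dy} for $p\le2$ and by Marcus
\cite{Ma} in general. Gkikas and V\'eron \cite{GV} treated the initial trace for $u_t-\Delta u+u^p=0$ in $\R^N$.
These theorems do not apply to \eqref{eq}, \eqref{null}, where the trace lives on the time axis.

\medskip
As in \cite{LSS}, for $\kappa\le\kappa_*$ we use the ground state transform. A radial function $u=r^\lambda v(r,t)$
solves \eqref{eq} if and only if
\begin{equation}\label{weq}
\LL v+r^\beta v^p=0,\qquad \LL:=\partial_t-\partial_r^2-\frac{d-1}r\,\partial_r ,
\end{equation}
where $d=N+2\lambda\ge2$ and $\beta=\alpha+\lambda(p-1)$. We set
\begin{equation}\label{par}
\theta=\gamma+\lambda=\frac{2+\beta}{p-1},\qquad
a=\frac{\theta-d+2}{2p'}=\frac{2+\alpha-(p-1)(N-2+\lambda)}{2p}.
\end{equation}
The three conditions $ap'>1$, $\theta>d$ and $p<p^{**}$ are equivalent.

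Suppose that $a>0$. Let $G_a$ be the Bessel kernel of order $a$ on $\R$, and let $\Cp=C_{a,p'}$ be the associated
capacity (see the Appendix). A set is \emph{polar} if its capacity is zero. A set $O\subset\R$ is \emph{quasi-open}
if there are open sets $D$ of arbitrarily small capacity such that $O\cup D$ is open. Let $\E$ be the set of finite
nonnegative measures $\mu$ on $\R$ with compact support and $\|\mu\|:=\|G_a*\mu\|_{L^p(\R)}<\infty$.
We regard these as measures on the time axis. Let $\T$ be the solution operator of $\LL$ (Section~\ref{s-lin}); thus
\[
\T\mu(r,t)=c_d\int_{s<t}(t-s)^{-d/2}e^{-\frac{r^2}{4(t-s)}}\,d\mu(s).
\]
We shall see that for $\mu\in\E$ there is a unique \emph{source solution} $v_\mu$ to \eqref{weq}, defined by
\begin{equation}\label{int}
v_\mu+\T(r^\beta v_\mu^p)=\T\mu .
\end{equation}
For a Borel measure $\mm$ on $\R$, possibly infinite, that vanishes on $(-\infty,0)$, we put
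\[
\E(\mm)=\{\mu\in\E:\mu\le\mm\},\qquad v_\mm=\sup_{\mu\in\E(\mm)}v_\mu,\qquad u_\mm=r^\lambda v_\mm .
\]

\begin{definition}\label{adm}
Such a measure $\mm$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] $\mm(B)=0$ for every polar Borel set $B$;
\item[(ii)] there are quasi-open Borel sets $O_1,O_2,\dots$ with $\mm(O_j)<\infty$, such that $\mm(B)=\infty$ for
every non-polar Borel set $B$ disjoint from $\bigcup_jO_j$.
\end{enumerate}
\end{definition}

Our main result covers all values of the parameters.

\begin{theorem}\label{main}
Let $N\ge2$, $p>1$ and $\kappa,\alpha\in\R$. The nonnegative solutions to \eqref{eq}, \eqref{null} are described as
follows.
\begin{enumerate}
\item[(a)] Every solution is radial and satisfies $u\le Cr^{-\gamma}e^{-cr^2/t}$, where $C,c>0$ depend only on
$N,p,\kappa,\alpha$.
\item[(b)] If $\kappa>\kappa_*$, the nontrivial solutions are exactly the functions $U(x,t-T)$, $T\ge0$. Here $U=0$ for
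$t\le0$ and
\[
U(x,t)=\ell^{\frac1{p-1}}\,r^{-\gamma}g(r^2/t)\quad\text{for }t>0,\qquad
\ell=\Big(\gamma-\frac{N-2}2\Big)^2+\kappa-\kappa_*,
\]
with a positive nonincreasing function $g$ such that $g(0+)=1$.
\item[(c)] If $\kappa\le\kappa_*$ and $a\le0$, the only solution is zero.
\item[(d)] If $\kappa\le\kappa_*$ and $a>0$, the map $\mm\mapsto u_\mm$ is a bijection from the admissible measures onto
the solutions. Moreover, $u_\mm\le u_{\mm'}$ if and only if $\mm\le\mm'$, and
\[
\mm(B)=\sup\{\mu(B):\ \mu\in\E,\ r^\lambda v_\mu\le u_\mm\}\quad\text{for every Borel set }B.
\]
\item[(e)] If $\kappa\le\kappa_*$ and $p<p^{**}$, the admissible measures are precisely the outer regular Borel measures
on $[0,\infty)$.
\end{enumerate}
\end{theorem}

For $\kappa\le\kappa_*$, call $u$ \emph{regular at time $s$} if $r^{-\lambda}u$ is bounded near the point $(0,s)$.
Part (b) of the next corollary contains the classification of nonnegative solutions in \cite{LSS}, and extends it to
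$\kappa=\kappa_*$, to $N=2$ and to all $\alpha$.

\begin{corollary}\label{cor}
Let $\kappa\le\kappa_*$.
\begin{enumerate}
\item[(a)] Let $a>0$, let $\mm$ be admissible and let $E\subset[0,\infty)$ be closed. Then $u_\mm$ is regular at all times
outside $E$ if and only if $\mm(\R\setminus E)=0$. Nontrivial solutions of this kind exist if and only if $\Cp(E)>0$.
\item[(b)] Nontrivial solutions that are regular at all positive times exist if and only if $p<p^{**}$. They are the
solutions $u_{\varkappa\delta_0}$, $0<\varkappa\le\infty$. One has
$\int u_{\varkappa\delta_0}(x,t)\,r^\lambda dx\to|S^{N-1}|\,\varkappa$ as $t\to0$, and $u_{\infty\delta_0}$ is self-similar.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}
\item For $\kappa>\kappa_*$ there is no critical exponent. A singularity, once it appears, stays forever, and its strength
cannot be chosen.
\item For $\kappa=\alpha=0$ and $N\ge3$, the ranges $ap'>1$, $0<ap'\le1$ and $a\le0$ are, respectively,
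$p<1+\frac2N$, $1+\frac2N\le p<\frac N{N-2}$ and $p\ge\frac N{N-2}$.
\item The theorem and its proof hold also for $N=1$ if $X=(0,\infty)$. For $\kappa=\alpha=0$ this gives the lateral trace
classification for $u_t-u_{xx}+u^p=0$ on the half-line with zero initial values, for every $p>1$, with $a=1/p$.
\item Solutions that change sign are not considered here.
\end{enumerate}
\end{remark}

The plan of the proof of (d), which is to prove $\sigma$-moderateness and then identify the trace, goes back to \cite{DK}.
As in \cite{Ma}, we regard $v$ as a solution to a linear equation whose potential is $O(r^{-2})$. The convexity device that
turns comparability of two solutions into equality is due to Marcus and V\'eron \cite{MV98}. Two further ingredients let us
avoid Martin boundary theory. The first is Lemma~\ref{delay}, which removes the time lag from inequalities of Harnack type.
The second is Proposition~\ref{key}: a source damped by the adjoint solution has energy bounded by its mass, uniformly over
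all scales.

We write $c,C$ for positive constants that depend only on $N,p,\kappa,\alpha$ unless indicated otherwise, $\asymp$ for a
two-sided bound with such constants, and $\mm|_B$ for the restriction of $\mm$ to $B$.

The paper is organized as follows. Parts (a) and (c) of Theorem~\ref{main} are proved in Section~\ref{s-apr}, and part (b) in
Section~\ref{s-super}. Section~\ref{s-lin} deals with the linear equation and Section~\ref{s-source} with source solutions.
In Section~\ref{s-mod} we prove that every solution is $\sigma$-moderate, and in Section~\ref{s-class} we complete the
classification. The Appendix contains the facts on Bessel capacities that we use.

\section{A-priori estimates, symmetry and nonexistence}\label{s-apr}

Extended by zero, a solution to \eqref{eq}, \eqref{null} is a classical solution in $X\times\R$. It is convenient to allow
any starting time. From now on a \emph{solution} (\emph{sub-solution}, \emph{super-solution}) is a nonnegative continuous
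function on $X\times\R$ that vanishes for $t\le t_0$, for some $t_0$, and satisfies the equation (inequality) in the sense of
distributions. These classes are invariant under rotations, time shifts and the scaling
$u\mapsto\rho^\gamma u(\rho x,\rho^2t)$.

Let $u_1,u_2$ be solutions. By convexity of $s\mapsto s^p$, the function $bu_1+cu_2$ is a sub-solution if $b,c\ge0$ and
$b+c\le1$. For the same reason,
\begin{equation}\label{convex}
Z=\frac{u_1-bu_2}{1-b}\ \text{ is a super-solution if $0\le b<1$ and $u_1\ge bu_2$}.
\end{equation}

\begin{proposition}\label{KO}
Every sub-solution satisfies $u\le C_0r^{-\gamma}$ with $C_0=C_0(N,p,\kappa,\alpha)$. If $u=0$ for $t\le0$, then
$u\le Cr^{-\gamma}e^{-cr^2/t}$ for $t>0$.
\end{proposition}

\begin{proof}
By scaling it suffices to estimate $u$ at a point $x_0$ with $|x_0|=1$. In the ball $|x-x_0|<\frac12$ we have
$u_t-\Delta u\le Cu-cu^p$. For large $A$, the function $A(\frac14-|x-x_0|^2)^{-2/(p-1)}$ satisfies the opposite inequality, and
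so it dominates $u$. This is the first bound. Now $u\le C$ and $(\partial_t-\Delta)(e^{-Ct}u)\le0$ in the ball. If $u=0$ for
$t\le0$, comparison with the heat equation gives $u(x_0,t)\le Ce^{-c/t}$ for $t\le1$. For $t\ge1$ this follows from the first
bound.
\end{proof}

Thus a solution satisfies a linear equation with a potential bounded by $Cr^{-2}$. The strong maximum principle and the scale
invariant Harnack inequality and interior estimates apply to it. The solutions vanishing for $t\le t_0$ form a compact set for
locally uniform convergence. In $\{r>\eps\}$ the Hardy potential is bounded and sub-solutions grow at most polynomially.
Hence we have the \emph{exterior comparison principle}: if a sub-solution lies below a super-solution on $\{r=\eps\}$, it does
so in $\{r>\eps\}$.

We also need a weak Harnack inequality. If $z\ge0$ and $z_t-\Delta z+Kr^{-2}z\ge0$ in $X\times\R$, then
\begin{equation}\label{wh}
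\min_{\rho/2\le|x|\le\rho}z(x,t+\rho^2)\ge c_K\,\rho^{-N}\int_{\rho<|y|<2\rho}z(y,t)\,dy .
\end{equation}
This follows from the positivity of the Dirichlet heat kernel of the annulus $\{\rho/4<r<4\rho\}$.

\begin{lemma}\label{delay}
Let $u$ be a solution and $Z$ a super-solution. Let $k>0$, $b,c\ge0$ and $b+c\le1$. If
$Z(x,t)\ge bu(x,t)+cu(x,t-kr^2)$ for all $(x,t)$, then $Z\ge(b+c)u$.
\end{lemma}

\begin{proof}
The sub-solution $bu(x,t)+cu(x,t-k\eps^2)$ lies below $Z$ on $\{r=\eps\}$, and hence in $\{r>\eps\}$. Let $\eps\to0$.
\end{proof}

\begin{proposition}\label{radial}
Every solution is radial.
\end{proposition}

\begin{proof}
Let $\tilde u(x,t)=u(Rx,t)$, where $R$ is a rotation. Let $b$ be the largest number in $[0,1]$ with $z:=\tilde u-bu\ge0$. Since
\[
r^\alpha(\tilde u^p-bu^p)\le r^\alpha\big(\tilde u^p-(bu)^p\big)\le Cr^{-2}z,
\]
inequality \eqref{wh} applies to $z$. The functions $u$ and $\tilde u$ have the same integrals over annuli. By \eqref{wh} and the
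Harnack inequality for $u$,
\[
z(x,t)\ge c(1-b)\,r^{-N}\int_{r<|y|<2r}u(y,t-r^2)\,dy\ge c'(1-b)\,u(x,t-2r^2),
\]
with $0<c'\le1$. Lemma~\ref{delay} gives $\tilde u\ge\big(b+c'(1-b)\big)u$. Hence $b=1$ for every $R$.
\end{proof}

This proves Theorem~\ref{main}(a). For $\kappa\le\kappa_*$ we may now work with \eqref{weq} in $\Pi:=(0,\infty)\times\R$, where
solutions satisfy $v\le C_0r^{-\theta}$. We write $d\omega=r^{d-1}dr\,dt$. Part (c) of the theorem is the next statement. Its proof
is the usual test function argument; cf.\ \cite[Theorem~2.5]{LSS}.

\begin{proposition}\label{nonex}
If $\kappa\le\kappa_*$ and $\theta\le d-2$, the only solution to \eqref{weq} is zero.
\end{proposition}

\begin{proof}
Let $\zeta=\chi(r/\eps)$, where $\chi\ge0$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Because of the Gaussian decay of
$v$ we may test the equation with $\zeta$. For every $T$,
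\[
\int_0^\infty v(r,T)\zeta\,r^{d-1}dr+\int_{t<T}r^\beta v^p\zeta\,d\omega\le I_\eps:=C\eps^{-2}\int_{\eps<r<2\eps,\ t<T}v\,d\omega .
\]
Since $I_\eps\le C'\eps^{d-2-\theta}$ with $C'=C'(T-t_0)$, the function $r^\beta v^p$ is integrable over $\{t<T\}$. By the H\"older
inequality,
\[
I_\eps\le C'\eps^{(d-2-\theta)/p'}\Big(\int_{r<2\eps,\ t<T}r^\beta v^p\,d\omega\Big)^{1/p}\to0\quad\text{as }\eps\to0 .
\]
Hence $v(\cdot,T)=0$.
\end{proof}

\section{Potentials above the Hardy constant}\label{s-super}

In this section $\kappa>\kappa_*$. The function $r^{-(N-2)/2}\sin(\sqrt{\kappa-\kappa_*}\,\log r)$ is annihilated by $\Delta+\kappa r^{-2}$ and
changes sign. So we can fix $L>2$ such that the first Dirichlet eigenvalue of $-\Delta-\kappa r^{-2}$ in $A=\{1<r<L\}$ is negative.
Denote it by $-2\Lambda$, and let $\varphi$, $0<\varphi\le1$, be a corresponding radial eigenfunction. The instability behind the blow-up in
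\cite{BG} gives a universal lower bound.

\begin{lemma}\label{lower}
There is $c_1=c_1(N,p,\kappa,\alpha)>0$ with the following property. Let $Z$ be a super-solution such that $r^\gamma Z$ is bounded and $Z>0$
for $t>T$. Then for every $t_1>T$ there is $r_1>0$ such that $Z\ge c_1r^{-\gamma}$ for $r\le r_1$, $t\ge t_1$.
\end{lemma}

\begin{proof}
Fix $s\in(T,t_1)$, and $\rho_0>0$ with $\frac43\rho_0^2<\frac12(s-T)$. Inequality \eqref{wh} applies to $Z$. Iterating it with
$\rho=\rho_0,\rho_0/2,\dots$ we find $c_Z,M>0$, depending on $Z$ and $s$, such that $Z(x,s)\ge c_Zr^M$ for $r\le\rho_0$.

Choose $c_0>0$ with $c_0^{p-1}\max\{1,L^\alpha\}=\Lambda$, and put
\[
y(t)=\min\big\{c_Z\rho^Me^{\Lambda(t-s)/\rho^2},\ c_0\rho^{-\gamma}\big\}.
\]
Then $y'\le\Lambda\rho^{-2}y$, and $r^\alpha y^{p-1}\le\Lambda\rho^{-2}$ in $\rho A$. So $y(t)\varphi(x/\rho)$ is a sub-solution in
$\rho A\times(s,\infty)$, and it lies below $Z$ there if $L\rho\le\rho_0$. For all small $\rho$ we have $y(t)=c_0\rho^{-\gamma}$ when $t\ge t_1$.
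Take $\rho=r/2$.
\end{proof}

\begin{lemma}\label{order}
Let $u_1,u_2$ be solutions such that $u_1>0$ for $t>T$ and $u_2=0$ for $t\le T$. Then $u_1\ge u_2$.
\end{lemma}

\begin{proof}
Let $b$ be the largest number in $[0,1]$ with $u_1\ge bu_2$. Suppose that $b<1$, and define $Z$ by \eqref{convex}.
If $Z$ vanished at a point with $t>T$, then at this point $u_1=bu_2>0$, and
\[
0\ge(1-b)(Z_t-\Delta Z)=r^\alpha(b-b^p)u_2^p>0 .
\]
So $Z>0$ for $t>T$. Let $c=\min\{1,c_1/C_0\}$ and $\delta>0$. By Lemma~\ref{lower} and Proposition~\ref{KO},
$Z(x,t)\ge cu_2(x,t-\delta)$ for all small $r$ and all $t$. By exterior comparison this holds for all $r$. Letting $\delta\to0$ we get
$u_1\ge(b+c(1-b))u_2$, which contradicts the choice of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
We have $\ell>0$, and $u_*=\ell^{1/(p-1)}r^{-\gamma}$ is the only positive multiple of $r^{-\gamma}$ that satisfies \eqref{eq}. The operator
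$-\Delta-\frac12y\cdot\nabla-\frac\gamma2-\kappa|y|^{-2}$ is symmetric for the weight $e^{|y|^2/4}$. Its first Dirichlet eigenvalue in $\rho A$ is
$\rho^{-2}(-2\Lambda+o(1))$ as $\rho\to0$. Fix $\rho$ for which it is negative, and let $\varphi_1$ be a positive eigenfunction, extended by zero.
For small $\delta>0$ the function $\underline u=\delta t^{-\gamma/2}\varphi_1(x/\sqrt t)$, extended by zero for $t\le0$, is a sub-solution, and
$\underline u\le u_*$.

Solve \eqref{eq} in $\{r>\eps\}$ with zero initial values and boundary values $\underline u$. These solutions lie between $\underline u$ and
$u_*$. Along a sequence $\eps\to0$ they converge to a solution $U\ge\underline u$, which vanishes for $t\le0$ and is positive for $t>0$.

By the strong maximum principle, every nontrivial solution $u$ vanishes up to some time $T$ and is positive afterwards.
Lemma~\ref{order} gives $u(x,t)=U(x,t-T)$. It also shows that $U$ is invariant under scaling and nondecreasing in $t$. So $U$ has the stated
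form, with $g$ positive and nonincreasing. As $t\to\infty$, $U$ converges to the stationary solution $g(0+)u_*$. Hence $g(0+)=1$.
\end{proof}

\section{Linear equation with measures on the time axis}\label{s-lin}

From now on $\kappa\le\kappa_*$ and $a>0$. Thus $\theta>d-2\ge0$ and $\beta>-2$. The heat kernel of $\LL$ with respect to $\rho^{d-1}d\rho$ is the
transition density of a Bessel process \cite[Chapter~XI]{RY}:
\begin{equation}\label{kernel}
k_t(r,\rho)=\frac{(r\rho)^{1-\frac d2}}{2t}\,e^{-\frac{r^2+\rho^2}{4t}}I_{\frac d2-1}\Big(\frac{r\rho}{2t}\Big)
\asymp t^{-\frac12}(t+r\rho)^{-\frac{d-1}2}e^{-\frac{(r-\rho)^2}{4t}} .
\end{equation}
It is symmetric, has total mass one, and extends continuously to $\rho=0$, with $k_t(r,0)=c_dt^{-d/2}e^{-r^2/4t}$. Let $S(t)$ be the
corresponding semigroup. From \eqref{kernel} we get
\begin{gather}
k_t(r,\rho)\le Ct^{-d/2},\qquad k_t(r,\rho)\le C(r^2+t)^{-d/2}\ \text{ if }t\ge\rho^2,\label{k1}\\
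\int_0^{\rho^2}k_t(r,\rho)\,dt\le C\rho^{2-d},\qquad \int_0^\infty k_t(r,\rho)\,r^{\beta+d-1}dr\le C(\rho^2+t)^{\beta/2}.\label{k2}
\end{gather}
For a measure $n$ on $\overline\Pi$ let $\T n(r,t)=\int_{s<t}k_{t-s}(r,\rho)\,dn(\rho,s)$. A function $F$ is identified with the measure $F\,d\omega$.
The adjoints of $\T$ and $\LL$ with respect to $\omega$ are denoted by $\T^*$ and $\LL^*$; they are obtained by reversing time.

Consider functions on $\Pi$ that vanish for $t\le t_0$, for some $t_0$, and are bounded on every set $\{r>\eps,\ t<T\}$. Let $\CC$ consist of the
continuous ones, and $\FF$ of the nonnegative ones that are $\omega$-integrable over every set $\{t<T\}$. The class $\CC$ contains all solutions to
\eqref{weq}, and all potentials $\T F$ with $F\in\FF$. It also contains $\T\mu$ for every Radon measure $\mu$ on the axis with support bounded below.
We call a function \emph{$T$-bounded} if it is bounded on every set $\{t<T\}$.

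\begin{lemma}\label{mp}
Let $z\in\CC$ and $\LL z\le0$ in the open set $\{z>0\}$. If $z^+$ is $T$-bounded, or if $z\le\T F$ for some $F\in\FF$, then $z\le0$.
\end{lemma}

\begin{proof}
The function $\Phi=e^tr^{1-d/2}K_{d/2-1}(r)$ is positive, solves $\LL\Phi=0$, and tends to infinity as $r\to0$ because $d\ge2$. In the first case the
maximum principle in $\{r>\eps\}$, with $\eps$ small, gives $z\le\delta\Phi$ for every $\delta>0$. In the second case the first one applies to
$z-\T(F\ind_{\{r<\eps\}})$, which is at most $\T(F\ind_{\{r\ge\eps\}})$. Let $\eps\to0$.
\end{proof}

\begin{lemma}\label{smooth}
Let $z$ be bounded on $\{t_1\le t\le t_2\}$. Suppose that $0\le z\le C_0r^{-\theta}$ and that $z(t)\le S(t-s)z(s)$ for $t_1\le s<t\le t_2$. Then
$z\le C(t-t_1)^{-\theta/2}$ for $t_1<t\le t_2$.
\end{lemma}

\begin{proof}
Let $H=\sup(t-t_1)^{\theta/2}z(r,t)<\infty$ and $\tau=(t-t_1)/2$. Split the integral $S(\tau)z(t-\tau)$ at $\rho=\delta\sqrt\tau$. By \eqref{k1},
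$H\le C\delta^dH+C\delta^{-\theta}$. Choose $\delta$ small.
\end{proof}

Next we sweep the singularity of a solution onto the line $r=\eps$.

\begin{lemma}\label{sweep}
Let $\iota\in\{0,1\}$, and let $0\le v\in\CC$ satisfy $\LL v+\iota r^\beta v^p=0$. For every $\eps>0$ there are a $T$-bounded function
$v^\eps\in\CC$ and a measure $m^\eps=g^\eps(t)\,dt\ge0$ on the line $\{r=\eps\}$ such that
\begin{equation}\label{sw}
0\le v^\eps\le v,\qquad v^\eps=v\ \text{ for }r\ge\eps,\qquad v^\eps+\iota\T\big(r^\beta(v^\eps)^p\big)=\T m^\eps .
\end{equation}
If $\iota=1$, then $v^\eps\le C_0\eps^{-\theta}$ and $g^\eps\le C\eps^{d-2-\theta}$.
\end{lemma}

\begin{proof}
Solve the equation in $\{\delta<r<\eps\}$ with the value $v$ at $r=\eps$ and $0$ at $r=\delta$, and let $\delta\to0$. The increasing limit defines $v^\eps$
for $r<\eps$. It is at most $v$, and at most $\sup_{s\le t}v(\eps,s)$. Since $v^\eps\le v$ with equality at $r=\eps$, the continuous function
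\[
g^\eps(t)=\eps^{d-1}\big(\partial_rv^\eps(\eps-,t)-\partial_rv(\eps,t)\big)
\]
is nonnegative, and $\LL v^\eps+\iota r^\beta(v^\eps)^p=m^\eps$ in $\Pi$. By \eqref{k1} and \eqref{k2}, both sides of the last identity in \eqref{sw} are
$T$-bounded. So they coincide, by Lemma~\ref{mp}. For $\iota=1$ the bound on $g^\eps$ follows by scaling from Proposition~\ref{KO} and the boundary
gradient estimate for $v-v^\eps$.
\end{proof}

\begin{lemma}\label{rep}
Every nonnegative $h\in\CC$ with $\LL h=0$ equals $\T\mu$ for a unique Radon measure $\mu\ge0$ on the axis. Consequently, for such measures,
$\T\mu\le\T\nu$ implies $\mu\le\nu$.
\end{lemma}

\begin{proof}
By Lemma~\ref{sweep}, $h=\T m^\eps$ for $r\ge\eps$. Evaluating at $(1,T+1)$ and using \eqref{kernel}, we see that $m^\eps(\{t\le T\})$ stays bounded as
$\eps\to0$. Any vague limit point $\mu$ of $m^\eps$ satisfies $h=\T\mu$. It is unique, since $\int_0^\infty h(r,t)r^{d-1}dr=\mu((-\infty,t))$. For the last
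assertion, apply this to $\T\nu-\T\mu$.
\end{proof}

We conclude with a duality formula. Let $V$ be a potential with $0\le V\le C_V(1+r^{\min\{\beta,0\}})$. By \eqref{k2},
$\int_0^\tau\sup_rS(t)r^{\min\{\beta,0\}}\,dt\to0$ as $\tau\to0$. Hence Volterra equations containing $\T(V\cdot)$ or $\T^*(V\cdot)$ can be solved by Picard
iteration. In particular, for bounded $g$ with bounded support, the equation
\[
\phi_g+\T^*(V\phi_g)=\T^*g
\]
has a solution that is continuous on $\overline\Pi$, is bounded on every set $\{t>t_0\}$, and vanishes for large $t$. By Lemma~\ref{mp} with time reversed, it
is the only such solution to $(\LL^*+V)\phi=g$ in $\Pi$, and $0\le\phi_g\le\T^*g$ if $g\ge0$.

\begin{lemma}\label{dual}
Let $n$ be a signed measure and $n'$ a positive measure on $\overline\Pi$, both supported in $\{t\ge t_0\}$ and finite on every set $\{t<T\}$. If
$z+\T(Vz)=\T n$ and $|z|\le\T n'$, then $\int gz\,d\omega=\int\phi_g\,dn$.
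\end{lemma}

\begin{proof}
The function $Vz$ is integrable over $\{t<T\}$, so the Fubini theorem gives
\begin{gather*}
\int\T^*g\,dn=\int gz\,d\omega+\int Vz\,\T^*g\,d\omega,\\
\int\T^*(V\phi_g)\,dn=\int V\phi_g\big(z+\T(Vz)\big)d\omega=\int Vz\,\T^*g\,d\omega .
\end{gather*}
Subtract the second identity from the first.
\end{proof}

\section{Source solutions}\label{s-source}

By Lemma~\ref{energy}, a finite measure $\mu$ with compact support belongs to $\E$ if and only if $r^\beta(\T\mu)^p\in\FF$.

For a super-solution $Z\in\CC$ of \eqref{weq}, let $[Z]_\eps$ be the solution in $\{r>\eps\}$ that equals $Z$ on $\{r=\eps\}$ and vanishes for $t\le t_0$. By exterior
comparison, $[Z]_\eps\le Z$, and $[Z]_\eps$ decreases as $\eps\downarrow0$ to the largest solution below $Z$. We denote this solution by $[Z]$.

\begin{proposition}\label{source}
For every $\mu\in\E$ there is a unique solution $v_\mu$ satisfying \eqref{int}. Moreover, the following hold for $\mu,\nu,\mu_n\in\E$.
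\begin{enumerate}
\item[(a)] If $\mu\le\nu$, then $v_\mu\le v_\nu$. Always $v_{\mu+\nu}\le v_\mu+v_\nu$. If $\mu_n\uparrow\mu$, then $v_{\mu_n}\uparrow v_\mu$.
\item[(b)] If $v_\mu\le\T\sigma$, where $\sigma$ is a finite measure on the axis with support bounded below, then $\mu\le\sigma$.
\item[(c)] Every solution $v\le\T\nu$ equals $v_\mu$ for some $\mu\le\nu$.
\item[(d)] If $[t_1,t_2]$ does not meet the support of $\mu$, then $v_\mu\le C(t-t_1)^{-\theta/2}$ for $t_1<t\le t_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h=\T\mu$ and $v=[h]$. Comparison in $\{r>\eps\}$ gives $0\le h-v\le\T(r^\beta h^p)$. So $z=v+\T(r^\beta v^p)-h$ satisfies $\LL z=0$ and
$|z|\le\T(r^\beta h^p)$. By Lemma~\ref{mp}, $z=0$. This proves existence.

Lemma~\ref{mp} also applies to $v_\mu-v_\nu\le\T(r^\beta v_\nu^p)$ when $\mu\le\nu$, and to
$v_{\mu+\nu}-v_\mu-v_\nu\le\T(r^\beta v_\mu^p+r^\beta v_\nu^p)$. This gives uniqueness and the two inequalities in (a). The last statement in (a) follows by
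monotone convergence in \eqref{int}.

In (b) we have $\T\mu-\T\sigma\le\T(r^\beta v_\mu^p)$, and Lemmas~\ref{mp} and~\ref{rep} apply. In (c), Lemma~\ref{rep} gives $v+\T(r^\beta v^p)=\T\mu$ for some $\mu$,
and the same argument gives $\mu\le\nu$. Finally, (d) follows from \eqref{int} and Lemma~\ref{smooth}.
\end{proof}

For a solution $v$ put $\E(v)=\{\mu\in\E:v_\mu\le v\}$. If $\mu_1,\mu_2\in\E(v)$, then by (c) and (b) we have $[\min\{v,\T(\mu_1+\mu_2)\}]=v_\mu$ with
$\mu\ge\mu_1,\mu_2$. Thus $\E(v)$ is directed upwards. So is $\E(\mm)$, because it contains the supremum of any two of its elements. By compactness, the supremum of
$v_\mu$ over either family is a solution, and it is the limit of $v_{\mu_n}$ along an increasing sequence $(\mu_n)$ in the family. In particular, $u_\mm$ is always a
solution to \eqref{eq}, \eqref{null}.

\section{Approximation by source solutions}\label{s-mod}

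The main result of this section is the following.

\begin{theorem}\label{sigma}
Every solution to \eqref{weq} satisfies $v=\sup_{\mu\in\E(v)}v_\mu$.
\end{theorem}

We first fix some notation. For $t<0$ let
\[
\Gamma(r,t)=|t|^{-d/2}e^{-r^2/4|t|},
\]
so that $\LL^*\Gamma=0$ and $S(s-t)\Gamma(s)=\Gamma(t)$ for $t<s<0$. Fix a smooth function $f$ that is positive in $(1,2)\times(-4,-3)$ and zero elsewhere, and put
$f_1(r,t)=f(r,t-2)$. We take $f$ so small that $f\le\Gamma$ and $f_1\le\Gamma$ for $t<0$. Then, by the semigroup identity and \eqref{kernel},
\begin{equation}\label{ff}
\T^*f\le\Gamma,\quad \T^*f_1\le\Gamma\ \text{ for }t<0,\qquad \T^*f_1\ge c\,\Gamma\ \text{ for }r\le1,\ t\le-3 .
\end{equation}

Let $v$ be a solution and $0<\eps<1$. With $v^\eps$ and $m^\eps$ from Lemma~\ref{sweep}, let
\[
V=V^\eps=r^\beta(v^\eps)^{p-1}\le Cr^{-2},\qquad \phi=\phi^\eps=\phi_f,\qquad \psi=\phi/\Gamma,\qquad \mu^\eps=\psi\,m^\eps,
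\]
where $\phi_f$ corresponds to the potential $V$. We have $0<\psi\le1$ for $t<-3$, $r>0$, and we set $\psi=0$ for $t\ge-3$. Thus $\mu^\eps\le m^\eps$. We also regard
$\mu^\eps$ as a measure in the time variable, and note that $\Gamma(\eps,s)\asymp|s|^{-d/2}$ on its support. By Lemma~\ref{dual},
\begin{equation}\label{J}
J:=\int fv\,d\omega=\int\phi\,dm^\eps=\int\Gamma\,d\mu^\eps .
\end{equation}
All constants below are independent of $v$, of its starting time, and of $\eps$.

\begin{lemma}\label{en}
For every $q>1$,
\[
\int_{t<-3}\Gamma v^\eps\big(V\psi^q+\psi^{q-2}\psi_r^2\big)\,d\omega\le C_qJ .
\]
\end{lemma}

\begin{proof}
Since $\LL^*\Gamma=0$, a direct computation gives, for $t<-3$,
\[
(\LL^*+V)(\Gamma\psi^q)=q\psi^{q-1}f-H,\qquad H:=(q-1)\Gamma\big(V\psi^q+q\psi^{q-2}\psi_r^2\big).
\]
Let $g$ be bounded, with compact support in $\Pi\cap\{t<-3\}$ and $0\le g\le H$. Then $(\LL^*+V)(\Gamma\psi^q+\phi_g-q\phi)\le0$. By Lemma~\ref{mp} with time reversed,
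$\phi_g\le q\phi$. Hence $\int gv^\eps d\omega=\int\phi_g\,dm^\eps\le qJ$. Let $g\uparrow H$.
\end{proof}

\begin{proposition}\label{key}
The potential $h=\T\mu^\eps$ satisfies $\displaystyle\int_{t<-1}\Gamma r^\beta h^p\,d\omega\le CJ$.
\end{proposition}

\begin{proof}
\emph{Step 1. The mass emitted before time $t$.} Let $M(t)=\int_{s<t}\Gamma\,d\mu^\eps$. We claim that
\begin{equation}\label{M}
M(t)\le\min\{J,\ C|t|^{-\theta/2}\}\quad\text{for }t\le-1 .
\end{equation}
Since $M\le J\le C$, we may assume $t\le-5$. Let $z$ be the $T$-bounded solution of $z+\T(Vz)=\T(\ind_{\{s<t\}}m^\eps)$. Then $0\le z\le v^\eps$ by Lemma~\ref{mp}, and
$M(t)=\int fz\,d\omega$ by Lemma~\ref{dual}. Lemma~\ref{smooth} applies to $z$ on the interval $[t,-3]$ and gives \eqref{M}.

Since $2+\beta=\theta(p-1)>0$, splitting at $T=J^{-2/\theta}$ shows that
\begin{equation}\label{M2}
\int_0^\infty T^{\beta/2}\min\{J,T^{-\theta/2}\}^p\,dT+\sum_{T=1,2,4,\dots}T^{1+\beta/2}\min\{J,T^{-\theta/2}\}^p\le CJ .
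\end{equation}

\emph{Step 2. Recent times.} Write $h=h_0+h_1$, where $h_0(r,t)$ is the contribution of the times $s$ with $t-s\le\eps^2$. By \eqref{k2} and the bound on $g^\eps$, we have
$h_0\le C\eps^{-\theta}$. Using \eqref{k2} again,
\[
\int_{t<-1}\Gamma r^\beta h_0^p\,d\omega\le C\eps^{-2-\beta}\int|s|^{-d/2}\int_0^{\eps^2}(\eps^2+\tau)^{\beta/2}d\tau\,d\mu^\eps(s)\le CJ .
\]

\emph{Step 3. Reduction to averages.} Put $A_\rho(t)=\rho^{-d}\mu^\eps([t-\rho^2,t])$ and $R=R(t)=\sqrt{|t|}/8$. By \eqref{k1}, the kernel in $h_1$ is at most $C\delta^{-d}$,
where $\delta^2=r^2+t-s$. If $\delta\ge R/2$, then $\delta^{-d}\le C|s|^{-d/2}$. If $\delta<R/2$, then $\delta^{-d}\le C\int_\delta^R\rho^{-d-1}d\rho$. Therefore
\[
h_1(r,t)\le CM(t)+C\int_r^\infty A_\rho(t)\,\ind_{\{\eps<\rho<R\}}\frac{d\rho}\rho .
\]
We have $\Gamma\le|t|^{-d/2}$ and $\int_0^\infty\Gamma r^{\beta+d-1}dr=C|t|^{\beta/2}$. Since $\beta+d>0$, we may use the Hardy inequality
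\begin{equation}\label{hardy}
\int_0^\infty r^{\beta+d-1}\Big(\int_r^\infty|A_\rho|\frac{d\rho}\rho\Big)^pdr\le C\int_0^\infty\rho^{\beta+d-1}|A_\rho|^p\,d\rho .
\end{equation}
Together with \eqref{M} and \eqref{M2}, this gives
\[
\int_{t<-1}\Gamma r^\beta h_1^p\,d\omega\le CJ+CI,\qquad
I:=\iint_{t<-1,\ \eps<\rho<R(t)}|t|^{-d/2}\rho^{\beta+d-1}A_\rho(t)^p\,d\rho\,dt .
\]
It remains to show that $I\le CJ$.

\emph{Step 4. The case $\theta>d$.} For $T\ge1$ and $\rho^2\le T$,
\[
\int_{-2T}^{-T}\mu^\eps([t-\rho^2,t])^p\,dt\le\rho^2\mu^\eps([-3T,-T])^p\le C\rho^2T^{dp/2}M(-T)^p .
\]
Also $\int_0^{\sqrt T}\rho^{\beta+d+1-dp}d\rho=CT^{(\theta-d)(p-1)/2}$. So the times $-2T\le t\le-T$ contribute at most $CT^{1+\beta/2}M(-T)^p$ to $I$. Sum over
$T=1,2,4,\dots$ and use \eqref{M} and \eqref{M2}.

\emph{Step 5. The case $\theta\le d$.} For $t<-1$ and $\eps<\rho<R(t)$, consider the box
\[
Q=Q_{\rho,t}=[0,2\rho]\times[t-2\rho^2,t+\rho^2].
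\]
It lies in $\Omega:=\{(r,s):s<0,\ r^2\le|s|\}$. On $Q$ we have $\Gamma\asymp|t|^{-d/2}$ and $r|\Gamma_r|\le\Gamma$. Also $f=0$ on $Q$, because $2\rho>1$ implies $|t|>16$.

Let $\zeta\ge0$ be a smooth cut-off function supported in $Q$, equal to $1$ on $[0,\rho]\times[t-\rho^2,t]$ and independent of $r$ for $r\le\rho$, with
$|\zeta_r|\le C\rho^{-1}$ and $|\LL^*\zeta|\le C\rho^{-2}$. Then $g:=(\LL^*+V)(\zeta\phi)=\phi\,\LL^*\zeta-2\zeta_r\phi_r$ is bounded, and $\zeta\phi=\phi_g$. By Lemma~\ref{dual},
$\int\zeta\Gamma\,d\mu^\eps=\int gv^\eps d\omega$. Hence
\[
A_\rho(t)\le C\rho^{-d-2}\int_QY\,d\omega,\qquad Y:=v^\eps\big(\psi+r|\psi_r|\big).
\]
As $\theta\le d$, we can fix $b$ with $\beta<b<d(p-1)$. The H\"older inequality gives $A_\rho(t)^p\le C\rho^{-d-2-b}\int_Qr^bY^pd\omega$. A given point $(r,s)$ belongs to
$Q_{\rho,t}$ only if $\rho\ge r/2$ and $t$ lies in an interval of length $3\rho^2$. Therefore
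\[
I\le C\int_\Omega\Gamma r^bY^p\int_{r/2}^\infty\rho^{\beta-b-1}d\rho\,d\omega
\le C\int_\Omega\Gamma v^\eps V\big(\psi^p+|r\psi_r|^p\big)\,d\omega .
\]

If $p\le2$, then $|r\psi_r|^p\le\psi^p+\psi^{p-2}r^2\psi_r^2$. Since $r^2V\le C$, Lemma~\ref{en} with $q=p$ gives $I\le CJ$.

Let $p>2$ and $(r,s)\in\Omega$, $s<-3$. On the cylinder $[r/2,3r/2]\times[s,s+r^2/4]$ we have $\phi+r^2f\le C|s|^{-d/2}$ and $r^2V\le C$. The interior gradient estimate gives
$r|\phi_r|\le C|s|^{-d/2}$ at $(r,s)$, and so $r|\psi_r|\le C$. Thus $V|r\psi_r|^p\le C\psi_r^2$ in $\Omega$, and Lemma~\ref{en} with $q=p$ and $q=2$ gives $I\le CJ$.
\end{proof}

\begin{proposition}\label{below}
For every solution $v$ there is $\mu\in\E(v)$, supported in $(-\infty,-3]$, such that
\[
\int f_1v_\mu\,d\omega\ge cJ,\qquad \int_{t<-1}\Gamma r^\beta(\T\mu)^p\,d\omega\le CJ .
\]
In particular, $v_\mu(1,0)\ge cJ\ge c'v(1,-5)$.
\end{proposition}

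\begin{proof}
For $0<\tau\le1$ let $y^\eps$ be the $T$-bounded solution of
\[
y+\T\big(r^\beta\min\{|y|,v^\eps\}^{p-1}y\big)=\tau\T\mu^\eps .
\]
It exists by Picard iteration, since the nonlinearity has Lipschitz constant $pV$. As $0\le\tau\mu^\eps\le m^\eps$, Lemma~\ref{mp} gives $0\le y^\eps\le v^\eps$. So the
nonlinearity equals $r^\beta(y^\eps)^p$, and $y^\eps\le\tau h$. By \eqref{ff}, \eqref{J} and Proposition~\ref{key},
\[
\int f_1y^\eps d\omega\ge\tau\int\T^*f_1\,d\mu^\eps-\tau^p\int_{t<-1}\Gamma r^\beta h^p\,d\omega\ge(c\tau-C\tau^p)J .
\]
Fix $\tau$, independent of $v$ and $\eps$, such that $c\tau-C\tau^p>0$.

The measures $\mu^\eps$ live on a fixed interval $[t_0,-3]$ and have bounded mass by \eqref{J}. Along a sequence $\eps\to0$ they converge weakly to a measure $\nu$ on the axis,
$\T\mu^\eps\to\T\nu$ pointwise in $\Pi$, and $y^\eps$ converges locally uniformly to a solution $y\le\min\{v,\T\nu\}$. By the Fatou lemma,
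$\int_{t<-1}\Gamma r^\beta(\T\nu)^pd\omega\le CJ$, so $\nu\in\E$ by Lemma~\ref{energy}. By Proposition~\ref{source}(c), $y=v_\mu$ with $\mu\le\nu$. This $\mu$ has the required
properties. The last assertion follows from the Harnack inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sigma}]
Let $w=\sup_{\mu\in\E(v)}v_\mu$; this is a solution and $w\le v$. The class of source solutions is invariant under scaling and time shifts. So Proposition~\ref{below} gives a
constant $c\in(0,\frac12]$ such that $w(r,t)\ge2c\,v(r,t-5r^2)$ in $\Pi$. By Lemma~\ref{delay}, $w\ge2cv$. By \eqref{convex},
\[
Z=\frac{w-cv}{1-c}
\]
is a super-solution, and $Z\ge cv$. We show that $v_\mu\le Z$ for every $\mu\in\E(v)$. This implies $w\le Z$, that is, $v\le w$.

Let $z=(v_\mu-Z)^+$, so that $\LL z\le0$. Let $Z_0=\min\{v,c^{-1}\T\mu\}$. By Proposition~\ref{source}(c), $[Z_0]$ is a source solution below $v$, and so $[Z_0]\le w$. At points
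where $z>0$ we have $cv\le Z<\T\mu$, and hence $Z_0=v$. At such points
\[
z\le w-Z=\frac c{1-c}(v-w)\le Z_0-[Z_0].
\]
Thus $z\le Z_0-[Z_0]$ everywhere. It follows that, in $\{r>\eps\}$,
\[
z\le[Z_0]_\eps-[Z_0]+\T\Big(r^\beta\big([Z_0]_\eps^p-[Z_0]^p\big)\ind_{\{r>\eps\}}\Big),
\]
because the right-hand side is annihilated by $\LL$ there and dominates $z$ on $\{r=\eps\}$. As $\eps\to0$ it tends to zero by dominated convergence, since
$[Z_0]_\eps\le c^{-1}\T\mu$. Hence $z=0$.
\end{proof}

Proposition~\ref{below} also gives a capacitary estimate.

\begin{corollary}\label{capest}
For every $(r,t)\in\Pi$ there is a constant $C_{r,t}$ such that $v_\sigma(r,t)\le C_{r,t}\Cp(B)$ whenever $\sigma\in\E$ is concentrated on a Borel set $B\subset[0,\infty)$.
\end{corollary}

\begin{proof}
Assume $t>0$. By the Harnack inequality it suffices to bound $v_\sigma(1,t+1)$. Shift time so that this point becomes $(1,-5)$, keeping the notation $\sigma,B$. Apply
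Proposition~\ref{below} to $v_\sigma$. The resulting measure satisfies $\mu\le\sigma$ by Proposition~\ref{source}(b), so it is concentrated on $B\cap[-t-6,-3]$. By
Lemma~\ref{energy}, $\|\mu\|^p\le C_tJ$. By \eqref{ff} and (A1) in the Appendix,
\[
cJ\le\int\T^*f_1\,d\mu\le\mu(B)\le\Cp(B)^{1/p'}(C_tJ)^{1/p}.
\]
Hence $v_\sigma(1,-5)\le CJ\le C_t'\Cp(B)$.
\end{proof}

\section{Classification of singular solutions}\label{s-class}

We first show that an admissible measure can be recovered from its solution.

\begin{proposition}\label{inj}
Let $\mm$ be admissible. Then $\E(v_\mm)=\E(\mm)$, and $\mm(B)=\sup_{\mu\in\E(\mm)}\mu(B)$ for every Borel set $B$.
\end{proposition}

\begin{proof}
Let $O_j$ be as in Definition~\ref{adm}, and let $\Sigma=\R\setminus\bigcup_jO_j$. Measures in $\E$ vanish on polar sets. Hence every $\mu\in\E$ concentrated on $\Sigma$ satisfies
$\mu\le\mm$. If $B\cap\Sigma$ is not polar, it carries a nonzero $\mu\in\E$ by (A1), and the supremum is infinite. If $B\cap\Sigma$ is polar, the formula for $\mm(B)$ follows from
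(A3), applied to $\mm$ restricted to $O_1\cup\dots\cup O_j$.

Clearly $\E(\mm)\subset\E(v_\mm)$. For the converse it suffices to prove that $\mu\le\mm$ when $\mu\in\E(v_\mm)$ is supported in a compact subset $K$ of one of the sets $O=O_j$.
Put $\nu=\mm|_O$. Let $D$ be an open set such that $O\cup D$ is open, and let $E=\R\setminus(O\cup D)$. Then $E$ is closed and $E\cap K=\emptyset$. By
Proposition~\ref{source}(a),
\[
v_\mu\le v_\mm\le\T\nu+v_{\mm|_D}+v_{\mm|_E}.
\]
The function $z=v_\mu-\T\nu-v_{\mm|_D}$ satisfies $\LL z\le0$ where it is positive, and $z\le\min\{\T\mu,v_{\mm|_E}\}$. Now $\T\mu$ is bounded near every point of the axis outside
$K$. By Proposition~\ref{source}(d), $v_{\mm|_E}$ is bounded near every point of the axis outside $E$. So $z^+$ is $T$-bounded, and $z\le0$ by Lemma~\ref{mp}.

Let $\Cp(D)\to0$. By Corollary~\ref{capest} we obtain $v_\mu\le\T\nu$. By Proposition~\ref{source}(b), $\mu\le\nu\le\mm$.
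\end{proof}

To construct the measure of a given solution, we find a function on the axis that vanishes at the very singular points. It plays the role of the test for singular points in
\cite{DK}.

\begin{lemma}\label{test}
Let $v=\lim v_{\mu_n}$, where $(\mu_n)$ is an increasing sequence in $\E$, and let $J=\int fv\,d\omega$. There is a Borel function $\varphi\ge0$ on $\R$ such that
\begin{enumerate}
\item[(a)] the set $\{\varphi>\delta\}\cap I$ is quasi-open for every $\delta>0$ and every bounded open interval $I$;
\item[(b)] $\int\varphi\,d\mu_n\le J$ for all $n$;
\item[(c)] $\limsup_{n\to\infty}\int f\,(v_{\mu_n+\sigma}-v_{\mu_n})\,d\omega\le\int\varphi\,d\sigma$ for every $\sigma\in\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the functions $V^\eps$ and $\phi^\eps$ of Section~\ref{s-mod}. Recall that $\phi^\eps$ is continuous on $\overline\Pi$ and $0\le\phi^\eps\le1$. We have
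\[
\phi^\eps=\T^*f-\T^*(r^\beta F^\eps),\qquad F^\eps:=(v^\eps)^{p-1}\phi^\eps .
\]
By Lemma~\ref{en} with $q=p'$, the family $F^\eps$ is bounded in $L^{p'}(r^\beta d\omega)$. By the Mazur lemma there are convex combinations $F_j$ of the functions $F^\eps$,
$\eps<1/j$, such that $F_{j+1}-F_j$ has norm at most $4^{-j}$ in this space. Let $\varphi_j$ be the same combinations of $\phi^\eps(0,\cdot)$, and let $\varphi=\limsup\varphi_j$.

If $\mu\in\E$ is concentrated on the open set $D_j=I\cap\{|\varphi_{j+1}-\varphi_j|>2^{-j}\}$, then by the H\"older inequality and Lemma~\ref{energy}
\[
2^{-j}\mu(D_j)\le\int_{t<-3}r^\beta|F_{j+1}-F_j|\,\T\mu\,d\omega\le C_I4^{-j}\|\mu\| .
\]
By (A1), $\Cp(D_j)\le C_I'2^{-jp'}$. So the continuous functions $\varphi_j$ converge to $\varphi$ uniformly on $I$ outside the open sets $\bigcup_{j\ge k}D_j$, whose capacity tends to
zero. This proves (a). It also shows that $\int\varphi_j\,d\mu\to\int\varphi\,d\mu$ for every $\mu\in\E$.

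Let $V_n=r^\beta v_{\mu_n}^{p-1}$. Apply Lemma~\ref{dual} to $v_{\mu_n}$, with the potential $V^\eps$. Since $V^\eps\ge V_n$ for $r\ge\eps$,
\[
J\ge\int fv_{\mu_n}d\omega=\int\phi^\eps d\mu_n+\int\phi^\eps(V^\eps-V_n)v_{\mu_n}d\omega
\ge\int\phi^\eps d\mu_n-\int_{r<\eps,\ t<0}r^\beta v_{\mu_n}^p\,d\omega .
\]
The last integral tends to zero with $\eps$, and (b) follows.

Finally, let $z_n=v_{\mu_n+\sigma}-v_{\mu_n}$. Then $0\le z_n\le\T\sigma$ and $z_n+\T H_n=\T\sigma$, where $H_n=r^\beta(v_{\mu_n+\sigma}^p-v_{\mu_n}^p)\ge V_nz_n$. By Lemma~\ref{dual},
\[
\int fz_n\,d\omega=\int\phi^\eps d\sigma+\int\phi^\eps(V^\eps z_n-H_n)\,d\omega
\le\int\phi^\eps d\sigma+\int\phi^\eps(V^\eps-V_n)^+\,\T\sigma\,d\omega .
\]
We have $V_n\uparrow r^\beta v^{p-1}\ge V^\eps$, and $\phi^\eps V^\eps\T\sigma$ is integrable. So the last integral tends to zero as $n\to\infty$, for each fixed $\eps$. This gives (c).
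\end{proof}

\begin{proposition}\label{surj}
Every solution $v$ that vanishes for $t\le0$ equals $v_\mm$ for some admissible $\mm$.
\end{proposition}

\begin{proof}
By Theorem~\ref{sigma}, $v=\lim v_{\mu_n}$ for an increasing sequence $(\mu_n)$ in $\E$. These measures vanish on $(-\infty,0)$, by \eqref{int}. Let $\nu$ be the Borel measure
$\lim\mu_n$. Applying Lemma~\ref{test} after a shift in time, we get for each $k=1,2,\dots$ a function $\varphi^{(k)}$ that has the properties (a)--(c) with $f(r,t-k)$ in place of $f$.
The countably many sets
\[
(-\infty,0),\qquad\{\varphi^{(k)}>1/j\}\cap(-j,j)\quad(j,k\ge1)
\]
are quasi-open and have finite $\nu$-measure. Let $\Sigma$ be the complement of their union; all the functions $\varphi^{(k)}$ vanish on $\Sigma$. Define $\mm(B)=\nu(B\setminus\Sigma)$ if
$B\cap\Sigma$ is polar, and $\mm(B)=\infty$ otherwise. Then $\mm$ is an admissible measure and $\mu_n\le\mm$. Hence $v\le v_\mm$.

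Conversely, let $\mu\in\E(\mm)$. Put $\sigma=\mu|_\Sigma$ and $\mu'=\mu-\sigma$. On $\R\setminus\Sigma$ the measure $\nu$ is $\sigma$-finite and $\mu'\le\nu$. So
$\mu'\wedge\mu_n\uparrow\mu'$, and by Proposition~\ref{source}(a)
\[
v_\mu=\lim_{n\to\infty}v_{\mu'\wedge\mu_n+\sigma}\le\tilde v:=\lim_{n\to\infty}v_{\mu_n+\sigma}.
\]
Here $\tilde v$ is a solution and $\tilde v\ge v$. By Lemma~\ref{test}(c), $\tilde v=v$ on the rectangle $(1,2)\times(k-4,k-3)$ for every $k$. By the strong maximum principle,
$\tilde v=v$ everywhere. Hence $v_\mu\le v$, and so $v_\mm\le v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d), (e)]
The map $\mm\mapsto u_\mm$ is onto by Propositions~\ref{radial} and~\ref{surj}. Proposition~\ref{inj} gives the formula for $\mm$. This formula shows that $u_\mm\le u_{\mm'}$ implies
$\mm\le\mm'$, and in particular that the map is injective. The converse implication is clear from the definition of $u_\mm$.

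If $p<p^{**}$, then $ap'>1$. By (A1), only the empty set is polar and quasi-open sets are open. So $\mm$ is admissible if and only if every point either has a neighbourhood of finite
measure or has infinite measure itself. This is equivalent to outer regularity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) If $\mm(\R\setminus E)=0$, then $u_\mm$ is regular outside $E$ by Proposition~\ref{source}(d). Conversely, suppose that $u_\mm$ is regular outside $E$, and let $\mu\in\E(\mm)$ be
supported in a compact set disjoint from $E$. Then $v_\mu\le\min\{v_\mm,\T\mu\}$ is $T$-bounded, so $\mu=0$ by Lemma~\ref{mp}. By Proposition~\ref{inj}, $\mm(\R\setminus E)=0$. Measures in
$\E$ supported in $[0,\infty)$ are admissible, so the last assertion follows from (A1).

(b) If $a\le0$, then $p\ge p^{**}$ and Theorem~\ref{main}(c) applies. If $a>0$, use part (a) with $E=\{0\}$. This set has positive capacity exactly when $p<p^{**}$. In that case
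$\varkappa\delta_0\in\E$ for $\varkappa<\infty$, and integration of \eqref{int} gives
\[
\int_0^\infty v_{\varkappa\delta_0}(r,T)\,r^{d-1}dr=\varkappa-\int_{t<T}r^\beta v_{\varkappa\delta_0}^p\,d\omega\to\varkappa\quad\text{as }T\downarrow0 .
\]
The case $\varkappa=\infty$ follows by monotonicity. Finally, $u_{\infty\delta_0}$ is the largest element of a scale invariant class of solutions, so it is self-similar.
\end{proof}

\renewcommand\thesection{\Alph{section}}
\setcounter{section}{0}

\section{Appendix: Bessel capacity and the energy of a measure}

We use the following known facts about $\Cp=C_{a,p'}$ on $\R$, where $a>0$.
\begin{enumerate}
\item[(A1)] \cite[Chapter~2]{AH} The capacity is countably subadditive, and for every Borel set $B$
\[
\Cp(B)^{1/p'}=\sup\{\mu(B):\ \mu\in\E,\ \|\mu\|\le1\}.
\]
If $ap'\le1$, points are polar. If $ap'>1$, then $G_a\in L^p(\R)$, and the capacities of nonempty sets are bounded below by a positive constant.
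\item[(A2)] (Wolff's inequality, \cite[Section~4.5]{AH}) If $ap'\le1$, then for every finite measure $\mu\ge0$
\[
\|\mu\|^p\asymp\int_\R\int_0^1\Big(\frac{\mu([s-l,s+l])}{l^{1-ap'}}\Big)^{p-1}\frac{dl}l\,d\mu(s).
\]
\item[(A3)] (\cite{FP}; see also \cite[Chapter~6]{AH}) Every finite Borel measure that vanishes on polar sets is the limit of an increasing sequence of measures in $\E$.
\end{enumerate}

\begin{lemma}\label{energy}
Let $\mu\ge0$ be a finite measure supported in $[t_1,t_2]$, and let $T\ge t_2+2$. Then, with constants that depend also on $T-t_1$,
\[
c\|\mu\|^p\le\int_{r<1,\ t<t_2+2}r^\beta(\T\mu)^p\,d\omega\le\int_{t<T}r^\beta(\T\mu)^p\,d\omega\le C\|\mu\|^p .
\]
\end{lemma}

\begin{proof}
Let $A_\rho(t)=\rho^{-d}\mu([t-\rho^2,t])$ and $W=\int_0^1\int_\R\rho^{\beta+d-1}A_\rho(t)^p\,dt\,d\rho$. Since $\int A_\rho\,dt=\rho^{2-d}\mu(\R)$, the H\"older inequality gives
$\mu(\R)^p\le CW$.

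We have $\T\mu(r,t+r^2)\ge cA_r(t)$, so the first integral in the statement is at least $cW$. For $r<1$, \eqref{k1} gives
\[
\T\mu(r,t)\le C\mu(\R)+C\int_r^1A_\rho(t)\,\frac{d\rho}\rho .
\]
For $r\ge1$ and $t<T$ we have $\T\mu\le C\mu(\R)e^{-cr^2}$. By \eqref{hardy}, the second integral is at most $CW$.

It remains to compare $W$ with $\|\mu\|^p$. By the Fubini theorem,
\[
\frac l3\int\mu\big([s-\tfrac l3,s+\tfrac l3]\big)^{p-1}d\mu(s)\le\int\mu([t-l,t])^p\,dt\le l\int\mu([s-l,s+l])^{p-1}d\mu(s).
\]
Put $l=\rho^2$ and note that $\beta+2-d(p-1)=-2(1-ap')(p-1)$. Using also $\mu(\R)^p\le CW$, we see that $W$ is comparable with the right-hand side in (A2). This proves the lemma for
$ap'\le1$. For $ap'>1$, both $W$ and $\|\mu\|^p$ are comparable with $\mu(\R)^p$.
\end{proof}

\end{document}
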